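\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\partial}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}
\title[Simple Witt modules of minimal growth]{Simple $\W_n^+$- and $\W_n$-modules of minimal growth and of finite rank over $U(\h_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
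Let $\g$ be one of the Witt algebras $\W_n^+=\operatorname{Der}\C[t_1,\dots,t_n]$ and $\W_n=\operatorname{Der}\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, with $n$ finite. We classify the simple $\g$-modules of Gelfand--Kirillov dimension less than $n+1$. The nontrivial ones have dimension exactly $n$. They are the nontrivial simple quotients of the tensor modules built from a simple holonomic module over the Weyl algebra and a finite-dimensional simple $\gl_n$-module. We assume neither a weight decomposition nor an action of functions. We also classify the simple $\g$-modules of any finite nonzero rank over $U(\h_n)$, and determine which of them are finitely generated and which are free.
\end{abstract}

\section{Introduction}

Throughout, $n$ is a positive integer and $\Z_+$ is the set of non-negative integers. The ground field is $\C$ unless another is named, and $U(\mathfrak a)$ is the enveloping algebra of a Lie algebra $\mathfrak a$. For $\alpha\in\Z^n$ put $|\alpha|=\sum_i|\alpha_i|$.

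Let $\A_n^+=\C[t_1,\dots,t_n]$ and $\A_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. Their derivation algebras are the Witt algebras $\W_n^+$ and $\W_n$, and their algebras of differential operators are the Weyl algebras $\K_n^+$ and $\K_n$. Put $D_i=\p/\p t_i$ and $\p_i=t_iD_i$. The $\p_i$ span the Cartan subalgebra $\h=\h_n$. We write $(\g,R,\K)$ for either $(\W_n^+,\A_n^+,\K_n^+)$ or $(\W_n,\A_n,\K_n)$.

The simple weight modules with finite-dimensional weight spaces are known. Mathieu \cite{M} found them for $n=1$, and Billig and Futorny \cite{BF} for $\W_n$. For $\W_n^+$, Xue and L\"u \cite{XL} treated bounded multiplicities, and Grantcharov and Serganova \cite{GS} the general case.

Results on other modules have required some special structure. Tan and Zhao \cite{TZ} classified the $\W_n^+$- and $\W_n$-modules that are free of rank one over $U(\h)$. Guo, Liu, L\"u and Zhao \cite{GLLZ} classified the simple $\W_n$-modules that are finitely generated over $U(\h)$; we know of no such result for $\W_n^+$. Whittaker modules over $\W_n^+$ were studied in \cite{ZL,LZ}. Billig and Rocha \cite{BR} classified the simple modules of minimal growth among the $\W_n^+$-modules that carry a compatible action of $\A_n^+$.

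In this paper we show that small growth alone forces a simple module to come from a tensor module. We first recall the modules involved, which go back to Shen and Larsson; see \cite{LLZ}.

\begin{definition}
For a $\K$-module $P$ and a $\gl_n$-module $V$, the tensor module $F(P,V)$ is $P\otimes V$ with the action
\begin{equation}\label{tensor}
(fD_j)(p\otimes v)=fD_jp\otimes v+\sum_{i=1}^n D_i(f)p\otimes E_{ij}v,\qquad f\in R.
\end{equation}
\end{definition}

Let $\Lambda^l$ be the $l$-th exterior power of $\C^n$. The maps $d(p\otimes w)=\sum_iD_ip\otimes e_i\wedge w$ make $F(P,\Lambda^\bullet)$ a complex of $\g$-modules. Put $L(P,l)=dF(P,\Lambda^{l-1})$.

\begin{definition}
Let $P$ be a simple $\K$-module. A $\g$-module is of \emph{tensor type over $P$} if it is isomorphic to one of the following:
\begin{itemize}
\item $F(P,V)$, where $V$ is simple, finite-dimensional and not one of $\Lambda^0,\dots,\Lambda^n$;
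\item $L(P,l)$, where $1\le l\le n$.
\end{itemize}
\end{definition}

The \emph{rank} of a $\g$-module or $\K$-module $M$ is the dimension of $\C(\h)\otimes_{U(\h)}M$ over the fraction field $\C(\h)$ of $U(\h)$. The $U(\h)$-torsion of $M$ is a submodule, so a simple module of nonzero rank is torsion-free. The modules $\Omega(\Lambda_n,a,S)$ of \cite{TZ} are modules $F(P,V)$ with $P$ of rank one and $\dim V=1$.

For a module $M$ over an algebra generated by a finite-dimensional subspace $Z\ni1$, the Gelfand--Kirillov dimension is
\[
\GK M=\sup_{m\in M}\ \limsup_{k\to\infty}\frac{\log\dim Z^km}{\log k}.
\]
A finitely generated $\K$-module of dimension $n$ is called \emph{holonomic}. The algebra $\g$ is generated by $\g'=\operatorname{span}\{t^\alpha D_j:|\alpha|\le3\}$. We put $U_k=(\C+\g')^k\subset U(\g)$; then $t^\alpha D_j\in U_{c(1+|\alpha|)}$ for a constant $c$. Below, $c$ and $c'$ denote positive constants that may change from line to line.

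The paper has four further sections. Section 2 reduces the classification to showing that certain quadratic elements of $U(\g)$ act as zero. Section 3 proves this for $\W_n^+$, and Section 4 for $\W_n$. The outcome is our main result (Theorem \ref{main}):
\begin{quote}
\emph{A nontrivial simple $\g$-module has $\GK<n+1$ if and only if it has $\GK=n$, if and only if it is of tensor type over a simple holonomic $\K$-module.}
\end{quote}
For $n\ge2$ the bound $n+1$ cannot be raised. Section 5 classifies the simple modules of any finite nonzero rank (Theorem \ref{rank}) and determines the finitely generated and the free ones (Theorem \ref{free}).

The proofs rely on the results of \cite{BF,XL} about weight modules. As in the works above, simple $\K$-modules serve as parameters, and we do not list them. The case $n=\infty$ of \cite{TZ} is not considered.

\section{Tensor modules and local modules}

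Let $I$ be the kernel of the multiplication $R\otimes R\to R$. It is generated by the elements $t_i\otimes1-1\otimes t_i$. Let $J_N\subset U(\g)$ be the span of all
\[
\sum_s(a_s\xi)(b_s\eta),\qquad \sum_sa_s\otimes b_s\in I^N,\quad \xi,\eta\in\g .
\]
These are versions of the differentiators of \cite{BF}. We call a $\g$-module \emph{local} if some $J_N$ annihilates it. Since $I$ is stable under the diagonal action of $\g$, we have $[\g,J_N]\subset J_N$. Hence the vectors killed by $J_N$ form a submodule of any module.

Part (b) of the first lemma is due to Liu, L\"u and Zhao \cite{LLZ} for $n>1$. We give a short proof for all $n$.

\begin{lemma}\label{simple}
{\rm(a)} Every tensor module is annihilated by $J_3$.

{\rm(b)} Let $P$ be simple. The modules of tensor type over $P$ are simple and nontrivial. If $V$ is simple and finite-dimensional, then every nontrivial simple quotient of $F(P,V)$ is of tensor type over $P$.
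\end{lemma}

\begin{proof}
(a) By \eqref{tensor}, the action of $(aD_i)(bD_j)$ involves at most two derivatives of $a$ and $b$ in total.

(b) A subspace of $F(P,V)$ stable under both $R$ and $\g$ is stable under $\K\otimes U(\gl_n)$. So it is zero or everything.

Suppose that $V$ is not an exterior power, and let $X\ne0$ be a submodule. By \eqref{tensor},
\begin{equation}\label{second}
(t_i^2fD_i)D_i-2(t_ifD_i)(t_iD_i)+(fD_i)(t_i^2D_i)\ \text{ acts as }\ 2f\otimes(E_{ii}-E_{ii}^2).
\end{equation}
This holds in any linear coordinates. So $X$ is stable under $f\otimes(e-e^2)$ for all $f\in R$ and all rank one idempotents $e\in\gl_n$, where $e^2$ is taken in $U(\gl_n)$. The common kernel of the $e-e^2$ in $V$ is a submodule. It is not $V$, since otherwise all weights of $V$ would lie in $\{0,1\}^n$. So it is zero, and $X$ contains a nonzero $R$-submodule. The largest $R$-submodule of $X$ is $\g$-stable, so $X=F(P,V)$.

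On $F(P,\Lambda^\bullet)$ we have Cartan's formula $\xi=d\iota_\xi+\iota_\xi d$, where $\iota_\xi$ is contraction. Let $X\neq0$ be a submodule of $L(P,l)$. Then $\iota_\g X$ is nonzero and stable under $R$ and $\g$, so it equals $F(P,\Lambda^{l-1})$. Hence $X\supset\g X=d\iota_\g X=L(P,l)$. As $L(P,l)\ne0$, it is simple and nontrivial. Cartan's formula also shows that $\g$ acts trivially on $\ker d/\operatorname{im}d$. So the only nontrivial simple subquotients of $F(P,\Lambda^l)$ are $L(P,l)$ and $L(P,l+1)$.
\end{proof}

Let $B$ be the algebra of differential operators on $\C^{n-j}\times(\C^*)^j$. We use the following standard facts. The algebra $B$ is simple, and its simple modules have only scalar endomorphisms. A nonzero finitely generated $B$-module has integer dimension at least $n$, and a holonomic one has finite length. The next lemma follows the idea of \cite{BR}.

\begin{lemma}\label{split}
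Let $H$ be a finitely generated algebra, and let $X\ne0$ be a $B\otimes H$-module with $\GK X<n+1$. Then $X$ contains $P\otimes E$, where $P$ is a simple holonomic $B$-module and $E$ is a finite-dimensional simple $H$-module.
\end{lemma}

\begin{proof}
Cyclic $B$-submodules of $X$ are holonomic, so $X$ contains a simple holonomic $P$. Then $P\otimes\Hom_B(P,X)$ embeds in $X$. An infinite-dimensional cyclic $H$-module grows at least linearly, so such a submodule of $\Hom_B(P,X)$ would give $\GK X\ge n+1$. Thus $\Hom_B(P,X)$ has a finite-dimensional simple submodule.
\end{proof}

Let $\fl$ and $\fl^+$ be the spans of the $t^\alpha D_j\in\W_n^+$ with $|\alpha|\ge1$ and with $|\alpha|\geq2$. Then $\fl=\gl_n\ltimes\fl^+$, where $E_{ij}=t_iD_j$. We will need a theorem of Loeser and Sabbah \cite[Th\'eor\`eme 1.2.1]{LS}:
\begin{itemize}
\item[(LS)] \emph{A $\K_n$-module that is a finite-dimensional vector space over $\C(\h)$ is spanned over $\C(\h)$ by a holonomic $\K_n$-submodule.}
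\end{itemize}

\begin{lemma}\label{cover}
Let $M$ be a nontrivial simple local $\g$-module. Then $\GK M\ge n$, and the following hold.

{\rm(a)} If $\GK M<n+1$, then $M$ is of tensor type over a simple holonomic $P$. If $M$ is also finitely generated over $U(\h)$, then $P$ can be chosen finitely generated over $U(\h)$.

{\rm(b)} If $M$ has finite nonzero rank, then $M$ is of tensor type over a simple holonomic $P$ of finite nonzero rank.
\end{lemma}

\begin{proof}
Let $J_NM=0$ with $N\ge2$. We use the cover of \cite{BF}. The space $\Hom(R,M)$ has compatible actions of $R$ and $\g$:
\[
(a\varphi)(f)=\varphi(af),\qquad(\xi\varphi)(f)=\xi\varphi(f)-\varphi(\xi(f)).
\]
Let $\widehat M$ be the span of the maps $\psi(\eta,v):f\mapsto(f\eta)v$, for $\eta\in\g$ and $v\in M$. It is nonzero, and
\[
a\psi(\eta,v)=\psi(a\eta,v),\qquad\xi\psi(\eta,v)=\psi([\xi,\eta],v)+\psi(\eta,\xi v).
\]
The map $\pi:\widehat M\to M$, $\varphi\mapsto\varphi(1)$, is $\g$-linear. It is nonzero on every nonzero $R$-submodule.

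\smallskip
{\bf Claim 1.} $\widehat M$ is a module over $\K\otimes U(\bar\fl)$ for a finite-dimensional quotient $\bar\fl$ of $\fl$. If $X_{\alpha,j}$ denotes the action of $t^\alpha D_j\in\fl$ in this structure, then
\begin{equation}\label{taylor}
fD_j\in\g\ \text{ acts as }\ f\cdot D_j+\sum_{0<|\alpha|<N}\frac{D^\alpha(f)}{\alpha!}\,X_{\alpha,j}.
\end{equation}

For $\sum a_s\otimes b_s\in I^N$, the value of $\sum_sa_s\cdot(b_s\xi)\psi(\eta,v)$ at $f$ is
\[
\sum_s(b_s\xi)(a_sf\eta)v-\sum_s\bigl(b_s\,\xi(a_sf)\,\eta\bigr)v .
\]
The first sum vanishes by locality, and the second because $N\ge2$. So the map $R\otimes R\to\operatorname{End}\widehat M$, $a\otimes b\mapsto a\cdot(bD_j)$, kills $I^N$. Let $X_{\alpha,j}$ be the image of $(1\otimes t-t\otimes1)^\alpha$. It is zero for $|\alpha|\ge N$, and Taylor's formula gives \eqref{taylor}. The actions of $R$ and of the $D_i\in\g$ define a $\K$-module structure. The $X_{\alpha,j}$ with $\alpha\ne0$ commute with all $t_i$ and $D_i$ and form a representation of $\fl$, by \cite[Lemmas 3.1 and 3.3]{XL}. This proves Claim 1.

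\smallskip
{\bf Claim 2.} Let $G=\operatorname{span}\{t^\alpha D_j:0\le\alpha_i<N\text{ for all }i\}$. Then $\widehat M=\psi(G,M)$, and $\GK\widehat M\le\GK M$.

Fix $m\ne0$ in $M$ and put $M_k=U_km$. Since $M=\g'M$, there is $c$ with $M_k\subset\g'M_{k+c}$ for all $k$. Locality gives
\[
\sum_{s=0}^N(-1)^s\binom Ns\psi\bigl(t_i^{N-s}\xi,(t_i^s\eta)v\bigr)=0 .
\]
Consider $\psi(t^\alpha D_j,\eta v)$ with $\eta\in\g'$. If $\alpha_i\ge N$, we solve this identity for the term $s=0$. If $\alpha_i<0$, we replace $\eta$ by $t_i^{-N}\eta$ and solve for the term $s=N$. Either step moves $\alpha_i$ towards $[0,N)$ and raises the filtration degree in $M$ by a bounded amount. Hence
\[
\psi(t^\alpha D_j,M_k)\subset\psi(G,M_{k+c'|\alpha|}).
\]
A word of length $k$ in generators of $\K\otimes U(\bar\fl)$ therefore sends a fixed element of $\widehat M$ into $\psi(G,M_{ck})$, for large $k$. This proves Claim 2.

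\smallskip
As $\widehat M$ is a nonzero $\K$-module, we get $\GK M\ge n$.

Suppose that $\widehat M$ contains $P\otimes V$, with $P$ a simple $\K$-module and $V$ a finite-dimensional simple $\fl$-module. The ideal $\fl^+$ raises the eigenvalues of $\sum_i\p_i$, so it kills $V$. By \eqref{taylor}, $P\otimes V=F(P,V)$, and $\pi$ maps it onto $M$. Then $M$ is of tensor type over $P$ by Lemma \ref{simple}. It remains to find such $P$ and $V$.

(a) They exist by Lemma \ref{split}. By Claim 2, $\widehat M$ is a quotient of $G\otimes M$ as an $\h$-module. So if $M$ is finitely generated over $U(\h)$, then so are $\widehat M$, $F(P,V)$ and $P$.

(b) For the same reason $\widehat M$ has finite rank. Its torsion is an $R$-submodule killed by $\pi$, so it is zero. The vectors killed by some power of $t_j$ are all killed by one power, as the rank is finite. They form a $\K$-submodule, which is zero since $[D_j,t_j]=1$. So $t_j$ is a semilinear bijection of $\C(\h)\otimes\widehat M$.

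The operators $z_i=X_{e_i,i}$ commute with each other, with $\h$ and with all $t_j$. The coefficients of their characteristic polynomials over $\C(\h)$ are thus invariant under $\Z^n$, and so are constants. Hence the $z_i$ have a common eigenspace $X\ne0$ in $\widehat M$.

By \eqref{taylor}, $\p_i\in\g$ acts as $t_i\cdot D_i+z_i$. So $X$ is a torsion-free $\K$-module of finite rank. By (LS), $\C(\h)\otimes X$ contains a nonzero holonomic $\K_n$-submodule. This is also holonomic over $\K$, and it meets $X$. Hence $X$ contains a simple holonomic $P$, of finite rank $r>0$.

The $z_i$ act locally finitely on $E=\Hom_\K(P,\widehat M)$. A finite-dimensional subspace $E'\subset E$ stable under them gives an $\h$-submodule $P\otimes E'\subset\widehat M$ of rank $r\dim E'$. So $\dim E<\infty$, and we take for $V$ a simple $\fl$-submodule of $E$.
\end{proof}

\section{$\W_n^+$-modules of small growth}

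In this section $\g=\W_n^+$. A weight module is \emph{bounded} if the dimensions of its weight spaces are bounded. We use the following result of Xue and L\"u \cite[Lemma 4.5]{XL}.
\begin{itemize}
\item[(XL)] \emph{For every bounded weight $\W_n^+$-module there is $N$ such that the module is annihilated by $\sum_s(-1)^s\binom Ns(t_i^{N-s}\xi)(t_i^s\eta)$ for all $i$ and all $\xi,\eta\in\W_n^+$. In particular, it is annihilated by $J_{nN}$.}
\end{itemize}

Since $\ad D_1$ is locally nilpotent, we can form $U'=U(\g)[D_1^{-1}]$. Put $x_i=(t_iD_1)D_1^{-1}\in U'$. Then $[x_i,x_j]=0$ and $[D_i,x_j]=\delta_{ij}$. So the $x_i$, the $D_i$ and $D_1^{-1}$ generate a subalgebra $B\cong\K_n^+[D_1^{-1}]$. By the Fourier transform, $B$ is one of the algebras allowed in Lemma \ref{split}. Let $H$ be its centralizer in $U'$.

A decomposition like the next one, with all the $D_i$ inverted, appears in \cite{LZ}.

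\begin{lemma}\label{decomp}
We have $U'\cong B\otimes H$, and $H$ is finitely generated.
\end{lemma}

\begin{proof}
Let $j\ge2$. The operators of left and right multiplication by $t_jD_1$ and $D_1^{\pm1}$ commute with each other. In the algebra they generate, $\ad x_j$ lies in the ideal generated by the locally nilpotent operators $\ad(t_jD_1)$ and $\ad D_1$. So $\ad x_j$ is locally nilpotent on $U'$, as is $\ad D_j$. By the usual Taylor expansion, $U'$ is the tensor product of the Weyl algebra on the $x_j,D_j$ $(j\ge2)$ and its centralizer $C$.

The algebra $C$ contains $x_1$, $D_1^{\pm1}$ and $\p_1=x_1D_1$. Taylor expansion again gives $C=\sum_kx_1^kC_0$, where $C_0$ is the kernel of $\ad D_1$ on $C$. The operator $\ad\p_1$ is diagonalizable on $C_0$ with integer eigenvalues, and $[\p_1,D_1]=-D_1$. Hence $C_0=\sum_{k\in\Z}D_1^kH$.

So $U'=BH$, and $U'\cong B\otimes H$ because $B$ is central simple. As $U'$ is finitely generated, so is $H$.
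\end{proof}

\begin{lemma}\label{plus}
Every simple $\W_n^+$-module $M$ with $\GK M<n+1$ is local.
\end{lemma}

\begin{proof}
Each $D_i$ acts on $M$ either injectively or locally nilpotently.

\smallskip
{\bf Case 1.} Some $D_i$, say $D_1$, is injective.

Then $M\subset M'=U'\otimes_{U(\g)}M$. We have
\begin{equation}\label{move}
uD_1^{-1}=\sum_{s\ge0}D_1^{-1-s}(\ad D_1)^s(u),
\end{equation}
and $\ad D_1$ is nilpotent on $\g'$. Hence $(\C+\g'+\C D_1^{-1})^k\subset D_1^{-ck}U_{ck}$ for some integer $c$, and so $\GK M'<n+1$. By Lemmas \ref{split} and \ref{decomp}, $M'$ contains $P\otimes E$ with $E$ a finite-dimensional simple $H$-module. This submodule meets $M$, so it contains $M$.

We now change the first factor. Let $P'=x^\lambda\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ with all $\lambda_i\notin\Z$. It is a simple $B$-module, so $P'\otimes E$ is a simple $U'$-module. The elements $\p_i-x_iD_i$ lie in $H$ and commute with each other. A common eigenvector for them in $E$ gives a weight vector in $P'\otimes E$. This vector generates a weight $\g$-module whose multiplicities are at most $\dim E$.

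By (XL), some $J_N$ kills a nonzero vector of $P'\otimes E$. By \eqref{move}, the vectors killed by $J_N$ form a $U'$-submodule. Therefore
\[
J_N\subset\Ann(P'\otimes E)=B\otimes\Ann_HE,
\]
and $J_NM=0$.

\smallskip
{\bf Case 2.} All $D_i$ are locally nilpotent.

Their common kernel $Y$ is a nonzero $\gl_n$-module. Suppose that $y\in Y$ generates an infinite-dimensional $\gl_n$-module, and put $Y_k=(\C+\gl_n)^ky$. Then $\dim Y_{k+1}\ge k+2$. So for some $i,j$ there are $y_1,\dots,y_r\in Y_k$, with $r\ge k/n^2$, whose images under $E_{ij}$ are linearly independent.

We claim that the vectors $(t^\alpha D_j)y_s$ with $\alpha_i\ge1$ and $|\alpha|\le k$ are independent. Given a nontrivial relation with coefficients $c_{\alpha,s}$, choose an $\alpha$ occurring in it with $|\alpha|$ maximal and, subject to that, with $\alpha_i$ minimal. Apply $D^{\alpha-e_i}$. Since $D^\beta(fD_j)y_s=(D^\beta(f)D_j)y_s$, what remains is $\alpha!\sum_sc_{\alpha,s}E_{ij}y_s=0$, which is impossible. So $\dim U_{ck}y\ge c'k^{n+1}$, contrary to the hypothesis.

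Hence $Y$ contains a finite-dimensional simple $\gl_n$-module $V$, and $M=U(\fl^+)V$. The eigenvalues of $\sum_i\p_i$ show that $M=V\oplus\fl^+M$. The projection $M\to V$ is $\fl$-linear when $\fl^+$ acts on $V$ as zero. So $M$ embeds in the coinduced module
\[
\Hom_{U(\fl)}(U(\g),V)=F(\C[[t_1,\dots,t_n]],V),
\]
which is local by Lemma \ref{simple}.
\end{proof}

\section{$\W_n$-modules of small growth}

The algebra $\W_n$ needs a different argument, since $\ad D_1$ is no longer locally nilpotent. In Lemmas \ref{finite} and \ref{weight} we take $\g=\W_n$ and put $\g_\gamma=t^\gamma\h$. For $u,v\in\h$ we have $[t^\beta u,t^\gamma v]=t^{\beta+\gamma}(\gamma(u)v-\beta(v)u)$. A nonzero functional $\phi$ that kills all $\gamma(u)v-\beta(v)u$ satisfies $\gamma\otimes\phi=\phi\otimes\beta$, which forces $\beta=\gamma$. Thus
\begin{equation}\label{bracket}
[\g_\beta,\g_\gamma]=\g_{\beta+\gamma}\qquad\text{for }\beta\ne\gamma .
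\end{equation}

The next lemma is the key step.

\begin{lemma}\label{finite}
Let $M$ be a $\W_n$-module generated by a weight vector $m$. If $\GK M<n+1$, then all weight spaces of $M$ are finite-dimensional.
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight of $m$. A \emph{monomial} is a product $w=x_r\cdots x_1$ with $x_j\in\g_{\gamma_j}$ and $\gamma_j\ne0$. Its \emph{degree} is $\sum\gamma_j$, and its \emph{size} is $\sum|\gamma_j|$. Let $M_{\alpha,d}$ be the span of the vectors $wm$ with $w$ of degree $\alpha$ and size at most $d$.

Call $(\alpha,d)\in\Z^{n+1}$ a \emph{cell} if $M_{\alpha,d}\ne M_{\alpha,d-1}$. A monomial $w$ of degree $\alpha$ and size $d$ \emph{represents} this cell if $wm\notin M_{\alpha,d-1}$. The number of cells with $d\le k$ is at most $\dim U_{ck}m$. We show that an infinite-dimensional weight space forces too many cells.

Fix a positive multiple $K$ of $4$. Put $s=36nK$, and let $\mathcal C$ be the cone $\{(\alpha,d):|\alpha|<d/s\}$. Let $\langle\,,\rangle$ and $\|\cdot\|$ be the Euclidean product and norm on $\mathbb R^n$.

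\smallskip
{\bf Claim 1.} For a cell $(\alpha,d)\in\mathcal C$ and a unit vector $u\in\mathbb R^n$, there is a cell $(\alpha-\sigma,d-|\sigma|)$ with $1\le|\sigma|\le s$ and $\langle\sigma,u\rangle\ge-17n|\sigma|/s$.

Let $\Sigma=\{\gamma\ne0:\langle\gamma,u\rangle\ge-|\gamma|/s\}$. Taking commutators does not increase size, and $\h$ acts on weight vectors by scalars. By the PBW theorem, the cell is therefore represented by a monomial whose factors with degree in $\Sigma$ stand on the left. There is such a factor, because
\[
\sum_j\langle\gamma_j,u\rangle=\langle\alpha,u\rangle>-\frac1s\sum_j|\gamma_j| .
\]
So the leftmost factor has a degree $\gamma\in\Sigma$.

If $|\gamma|>s$, write $\gamma=\gamma'+\gamma''$ with $\gamma'\ne\gamma''$ and $|\gamma'|+|\gamma''|=|\gamma|$, so that each coordinate of $\gamma'$ and $\gamma''$ is within $1$ of that of $\gamma/2$. By \eqref{bracket}, the cell is represented by a monomial whose leftmost factor has degree $\gamma'$ or $\gamma''$. Repeat this until the leftmost degree $\sigma$ has $|\sigma|\le s$.

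Either $\sigma=\gamma$, or $|\sigma|\ge s/2-n\ge s/4$ and $|\sigma-2^{-j}\gamma|\le2n$ for some $j$. In the second case
\[
\langle\sigma,u\rangle\ge-(|\sigma|+2n)/s-2n\ge-17n|\sigma|/s .
\]
In both cases, deleting the leftmost factor leaves a monomial that represents $(\alpha-\sigma,d-|\sigma|)$. This proves Claim 1.

\smallskip
{\bf Claim 2.} From any cell $(\alpha,d)\in\mathcal C$ there starts a chain of cells $(\alpha_j,d_j)$, which continues as long as it stays in $\mathcal C$, such that
\[
1\le d_j-d_{j+1}\le s,\qquad\|\alpha_j-\alpha\|\le s^2+s+18n(d-d_j)/s .
\]

Apply Claim 1 repeatedly, with $u$ the direction of $y=\alpha_j-\alpha$ (any $u$ if $y=0$). If $\|y\|<s^2$, then $\|y-\sigma\|\le s^2+s$. Otherwise
\[
\|y-\sigma\|\le\|y\|-\langle\sigma,u\rangle+\frac{\|\sigma\|^2}{2\|y\|}\le\|y\|+\frac{18n|\sigma|}s .
\]
Claim 2 follows by induction.

\smallskip
{\bf Claim 3.} Let $(\alpha,d)$ be a cell with $\lambda+\alpha\ne0$, and let $\gamma\ne0$. For at least one choice of sign there is a cell $(\alpha\pm\gamma,d')$ with $|d'-d|\le|\gamma|$.

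Take $v\in M_{\alpha,d}\setminus M_{\alpha,d-1}$. Since $\h=[\g_\gamma,\g_{-\gamma}]$ and $\h v=\C v$, we have $v\in\g_\gamma\g_{-\gamma}v+\g_{-\gamma}\g_\gamma v$. So for some sign, $\g_{\pm\gamma}v$ is not contained in $M_{\alpha\pm\gamma,\,d-|\gamma|-1}$. It is contained in $M_{\alpha\pm\gamma,\,d+|\gamma|}$, and Claim 3 follows.

\smallskip
Now we count, using the maximum norm on $\Z^{n+1}$. Let $r\ge r_0=2(s^2+s)$ be an integer. Let $x$ be a cell such that the ball of radius $10nKr$ about $x$ lies in $\mathcal C$. If the weight of $x$ is zero, we first move one step by Claim 1.

Apply Claim 3 to every $\gamma\in5r\{1,\dots,K\}^n$. This gives $K^n$ cells whose degrees are at least $5r$ apart. From each of them follow the chain of Claim 2 while $d$ has dropped by less than $Kr$. Along such a chain the degree moves by at most $r$. For each $0\le i<K/4$, choose a cell of the chain at which the drop lies in $[4ir,4ir+r)$.

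We obtain $K^{n+1}/4$ cells at mutual distance at least $3r$. The balls of radius $r$ about them are disjoint and lie in the ball of radius $10nKr$ about $x$. By induction on $j$, if the ball of radius $(10nK)^jr_0$ about a cell lies in $\mathcal C$, then it contains at least $(K^{n+1}/4)^j$ cells.

Suppose that the weight space of $\lambda+\alpha$ is infinite-dimensional. Then $(\alpha,k)$ is a cell for infinitely many $k$. For large $k$, the ball of radius $k/(4ns)$ about it lies in $\mathcal C$. Hence
\[
\GK M\ge\frac{\log(K^{n+1}/4)}{\log(10nK)} .
\]
Letting $K\to\infty$ gives $\GK M\ge n+1$, a contradiction.
\end{proof}

We use the main theorem of Billig and Futorny \cite{BF}, written in our notation by means of \cite[Theorem 2.3]{GLLZ}.
\begin{itemize}
\item[(BF)] \emph{A nontrivial simple weight $\W_n$-module with finite-dimensional weight spaces is either of tensor type over some $t^\beta\A_n$ with $\beta\in\C^n$, or of highest weight type. In the latter case its support is bounded above with respect to a nonzero homomorphism $\ell:\Z^n\to\Z$.}
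\end{itemize}

\begin{lemma}\label{weight}
Let $M$ be a $\W_n$-module generated by a vector of weight $\lambda$, with $\GK M<n+1$. Then every nontrivial simple subquotient of $M$ is local. If $\lambda\notin\Z^n$, then $M$ has a simple local submodule.
\end{lemma}

\begin{proof}
Let $X$ be a nontrivial simple subquotient. By Lemma \ref{finite}, (BF) applies to $X$. Suppose that $X$ is of highest weight type, and consider the weights of $X$ that are maximal for $\ell$. If $0$ were the only one, $X$ would be the simple quotient of a module induced from a trivial module, and so would be trivial. Hence some $v\ne0$ of weight $\mu\ne0$ is killed by all $\g_\gamma$ with $\ell(\gamma)>0$.

Fix such a $\gamma$. Choose $u\in\h$ with $\gamma(u)=1$ and $h:=\mu(u)\ne0$, and put $d_j=t^{j\gamma}u$. Then $[d_i,d_j]=(j-i)d_{i+j}$. For $a+b=a'+b'=k$ and $1\le a,a'<k/2$, write $d_{b'}d_{a'}d_{-a}d_{-b}v=G(a',a)v$. When $a'\ge a$, a direct calculation gives $G(a',a)=4abh^2\delta_{a,a'}+Q(a',a)$, where
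\[
Q(a',a)=-2h\bigl((a+a')b'(b+a'-a)+(a'+b)(a+b')(b-a')\bigr).
\]
For fixed $k$, the polynomial $Q$ has degree at most $3$ in $a$, so the matrix $Q$ has rank at most $4$. The matrix $G-Q$ is triangular and invertible. Hence the vectors $d_{-a}d_{-b}v$ span a space $X_k$ of dimension at least $k/2-5$.

For large $k$ the weight $\mu-k\gamma$ of $X_k$ is nonzero. As in Claim 3 above, for $\beta\ne0$ no nonzero vector of $X_k$ is killed by both $\g_\beta$ and $\g_{-\beta}$. So $\dim(\g_\beta X_k+\g_{-\beta}X_k)\ge\dim X_k/n$. Summing over the pairs $\pm\beta$ with $|\beta|\le k$ gives $\dim U_{ck}v\ge c'k^{n+1}$, a contradiction.

Thus $X$ is of tensor type over some $P=t^\beta\A_n$, and it is local by Lemma \ref{simple}. Moreover, every nonzero element of $\lambda+\Z^n$ is a weight of $X$. This is clear for $F(P,V)$. For $L(P,l)$ the multiplicity is $\binom{n-1}{l-1}$, since the complex $F(P,\Lambda^\bullet)$ is exact in nonzero weights.

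If $\lambda\notin\Z^n$, then $M$ has no trivial subquotient. So every nonzero submodule has $\lambda$ as a weight. Choose one whose $\lambda$-weight space has least dimension. This weight space generates a simple submodule, which is local by the above.
\end{proof}

To pass from weight modules to arbitrary modules, we apply Nilsson's weighting functor \cite{N} at a generic point of the support. Over closed points it was used in \cite{GLLZ}. From now on $\g$ is again either algebra.

\begin{lemma}\label{weighting}
Let $M$ be a simple $\g$-module that is not a weight module. There are a field $\Bbbk\cong\C$ and a weight module $\overline M$ over $\Bbbk\otimes\g$, with a vector $\bar m\ne0$ of weight $\lambda\notin\Z^n$, such that:

{\rm(a)} if $\overline M$ has a nonzero local submodule, then $M$ is local;

{\rm(b)} the submodule generated by $\bar m$ has $\GK$ at most $\GK M$;

{\rm(c)} if $M$ has finite nonzero rank, then $\overline M$ is bounded.
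\end{lemma}

\begin{proof}
Put $S=U(\h)$. Choose $m\ne0$ such that the Krull dimension $e$ of $S/\Ann_Sm$ is least possible and $\fp=\Ann_Sm$ is prime. Since $M$ is not a weight module, $e>0$. For $\alpha\in\Z^n$ put
\[
\fp_\alpha=\{f(\p-\alpha):f\in\fp\},\qquad M(\alpha)=\{v\in M:\fp_\alpha v=0\}.
\]
An element of $\g$ of weight $\gamma$ maps $M(\alpha)$ into $M(\alpha+\gamma)$. By the choice of $e$, the module $M(\alpha)$ is torsion-free over $S/\fp_\alpha$. The sum of the $M(\alpha)$ for distinct primes $\fp_\alpha$ is direct.

Let $\Bbbk$ be an algebraic closure of the fraction field of $S/\fp$; as an abstract field it is isomorphic to $\C$. Let $\lambda_i\in\Bbbk$ be the image of $\p_i$. Then $\lambda\notin\Z^n$, and evaluation at $\lambda+\alpha$ makes $\Bbbk$ an $S$-algebra $\Bbbk_\alpha$ with kernel $\fp_\alpha$. Put
\[
\overline M=\bigoplus_{\alpha\in\Z^n}\Bbbk_\alpha\otimes_SM(\alpha),\qquad\bar m=1\otimes m\in\Bbbk_0\otimes_SM(0).
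\]
An element of weight $\gamma$ acts on the second factor and sends the summand $\alpha$ to the summand $\alpha+\gamma$. This defines a weight module. If $M$ has finite nonzero rank, then $\fp=0$, and (c) is clear.

(a) Suppose that $J_N$ kills a nonzero weight vector of $\overline M$. Expand it in a basis of $\Bbbk$ over the fraction field of $S/\fp$, and clear denominators. We find $0\ne v\in M(\alpha)$ such that $J_N$ kills $1\otimes v$. The space $J_N$ is spanned by homogeneous elements, and each $M(\beta)$ embeds in $\overline M$. So $J_Nv=0$, and $J_NM=0$ by simplicity.

(b) Let $\Gamma=\{\alpha:\fp_\alpha=\fp\}$. The variety of $\fp$ is invariant under translation by $\C\Gamma$, so $\Gamma$ has rank at most $e$. Let $r(\alpha,k)$ be the dimension of the part of $\Bbbk U_k\bar m$ of weight $\lambda+\alpha$. It is zero for $|\alpha|>4k$. There are $r(\alpha,k)$ vectors in $U_km\cap M(\alpha)$ that are independent over $S/\fp_\alpha$. The polynomials of degree at most $k$ span a subspace of $S/\fp_\alpha$ of dimension at least $\binom{k+e}e$. A coset of $\Gamma$ has $O(k^e)$ points with $|\alpha|\le4k$. Therefore
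\[
\dim U_{2k}m\ge\binom{k+e}e\sum_{\beta\in\Z^n/\Gamma}\ \max_{\alpha\in\beta}r(\alpha,k)\ge c\sum_\alpha r(\alpha,k),
\]
which proves (b).
\end{proof}

The structure constants of $\g$ are integers and $J_N$ is defined over $\mathbb Q$. So all results above hold for $\Bbbk\otimes\g$. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\g$ be $\W_n^+$ or $\W_n$, and let $M$ be a nontrivial simple $\g$-module. The following are equivalent:

{\rm(a)} $\GK M<n+1$;

{\rm(b)} $\GK M=n$;

{\rm(c)} $M$ is of tensor type over a simple holonomic $\K$-module.
\end{theorem}

\begin{proof}
Assume (a). If $\g=\W_n^+$, then $M$ is local by Lemma \ref{plus}. If $\g=\W_n$ and $M$ is a weight module, it is local by Lemma \ref{weight}. In the remaining case we apply Lemma \ref{weight} to the submodule generated by $\bar m$ in Lemma \ref{weighting}, and again $M$ is local. Now Lemma \ref{cover}(a) gives (c).

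Assume (c). Then $U(\g)$ acts through $\K\otimes\operatorname{End}V$ on a tensor module containing $M$, so $\GK M\le n$. Lemmas \ref{simple} and \ref{cover} give $\GK M\ge n$. So (b) holds, and (b) clearly implies (a).
\end{proof}

We remark that the bound $n+1$ is sharp for $n\ge2$. Stafford \cite{St} constructed a simple $\K_2^+$-module of dimension $3$. Tensoring it with $\C[t_3,\dots,t_n]$, and inverting the $t_i$ if $\K=\K_n$, gives a simple $\K$-module $P$ of dimension $n+1$. Let $V$ be one-dimensional and not an exterior power. By \eqref{second}, $U(\g)$ acts on $F(P,V)$ through all of $\K$. So $F(P,V)$ is simple of dimension $n+1$.

\section{$\W_n^+$- and $\W_n$-modules of finite rank over $U(\h_n)$}

The first theorem of this section assumes neither freeness nor finite generation over $U(\h)$.

\begin{theorem}\label{rank}
A simple $\g$-module has finite nonzero rank if and only if it is of tensor type over a simple $\K$-module of finite nonzero rank. Every such $\g$-module has Gelfand--Kirillov dimension $n$.
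\end{theorem}

\begin{proof}
As a $U(\h)$-module, $F(P,V)$ is a direct sum of $\dim V$ translates of $P$. This gives the ``if'' part.

Conversely, let $M$ be simple of finite nonzero rank. The module $\overline M$ of Lemma \ref{weighting} is bounded. For $\W_n^+$ it is local by (XL). For $\W_n$ the submodule generated by $\bar m$ has $\GK\le n$, so it has a nonzero local submodule by Lemma \ref{weight}. In both cases $M$ is local. Now apply Lemma \ref{cover}(b) and Theorem \ref{main}.
\end{proof}

For $\W_n$, the classification of simple modules in the last theorem below is due to \cite{GLLZ}. For $\W_n^+$, it extends the classification in \cite{TZ} from rank one to simple modules of every rank.

\begin{theorem}\label{free}
{\rm(a)} A nontrivial simple $\g$-module is finitely generated over $U(\h)$ if and only if it is of tensor type over a simple $\K$-module $P$ that is free of finite rank over $U(\h)$.

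{\rm(b)} Let $P$ be simple and free of rank $r$. Then $F(P,V)$ is free of rank $r\dim V$, and $L(P,l)$ has rank $r\binom{n-1}{l-1}$. The module $L(P,l)$ is free if and only if $l=1$ or $P=\sum_iD_iP$.

{\rm(c)} Every $\g$-module that is finitely generated over $U(\h)$ has finite length.
\end{theorem}

\begin{proof}
(a) The ``if'' part is clear. Let $M$ be generated over $U(\h)$ by a finite-dimensional subspace $M_0$. For $\xi\in\g$ of weight $\gamma$ we have $\xi f(\p)=f(\p-\gamma)\xi$. So $U_kM_0$ lies in the span of the $f(\p)M_0$ with $\deg f\le ck$, and $\GK M\le n$. By Theorem \ref{main}, $M$ is local. By Lemma \ref{cover}(a), it is of tensor type over some $P$ that is finitely generated over $U(\h)$.

Let $Z\subsetneq\C^n$ be the closed set of points at which $P$ is not locally free. If $\mu_i\ne-1$, then $t_i$ identifies the localizations of $P$ at $\mu$ and at $\mu+e_i$, because $D_it_i$ and $t_iD_i$ are invertible there. So if $\mu\in Z$, then $Z$ contains $\mu+\Z_+e_i$ or $\mu-\Z_+e_i$, and hence the line $\mu+\C e_i$. This holds for every $i$, so $Z$ is empty. Thus $P$ is projective, and it is free by the Quillen--Suslin theorem.

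(b) The assertion on $F(P,V)$ is clear. The complex $F(P,\Lambda^\bullet)$ has length $n$ and consists of free $U(\h)$-modules of finite rank. Its cohomology is a trivial $\g$-module, so it has finite length over $U(\h)$. This gives the rank of $L(P,l)$.

By the acyclicity lemma \cite{PS}, the complex is a free resolution of its top cohomology, which is $P/\sum_iD_iP$. If this is zero, the complex splits, and every $L(P,l)$ is projective and hence free. Otherwise the top cohomology has projective dimension $n$. Its $(n-l+1)$-th syzygy $L(P,l)$ then has projective dimension $l-1$.

(c) Let $X$ be a $\g$-module that is finitely generated over $U(\h)$. It is Noetherian. Suppose first that $X$ has rank $0$. If $\g X\ne0$, then $\g X$ has a simple quotient, which is nontrivial since $\g=[\g,\g]$. By (a) and (b) this quotient has positive rank, which is impossible. So $\g X=0$.

In general, let $X_1\supset X_2\supset\cdots$ be submodules of $X$. Their ranks are constant from some index $i$ on. Then $X_j\supset\g X_i$ for all $j\ge i$. Since $X_i/\g X_i$ is finite-dimensional, the chain stabilizes.
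\end{proof}

We remark that the two algebras differ in part (b). Over $\W_n$ we have $\sum_iD_iP=\sum_i(\p_i+1)P\ne P$, so $L(P,l)$ is never free for $l\ge2$, as shown in \cite{GLLZ}. Over $\W_n^+$, the module $P=\A_n^+e^{t_1+\dots+t_n}$ is free of rank one and satisfies $D_1P=P$. So for every $l$ the simple module $L(P,l)$ is free of rank $\binom{n-1}{l-1}$.

\begin{thebibliography}{GLLZ}
\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216.
\bibitem[BR]{BR} Y. Billig, H. Rocha, Holonomic $A\mathcal V$-modules for the affine space, arXiv:2410.21121.
\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields, J. Reine Angew. Math. 792 (2022).
\bibitem[GLLZ]{GLLZ} X. Guo, G. Liu, R. L\"u, K. Zhao, Simple Witt modules that are finitely generated over the Cartan subalgebra, arXiv:1705.03393.
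\bibitem[LLZ]{LLZ} G. Liu, R. L\"u, K. Zhao, Irreducible Witt modules from Weyl modules and $\gl_n$-modules, arXiv:1612.00315.
\bibitem[LZ]{LZ} G. Liu, Y. Zhao, A category equivalence on the Lie algebra of polynomial vector fields, arXiv:2312.10871.
\bibitem[LS]{LS} F. Loeser, C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, Comment. Math. Helv. 66 (1991), 458--503.
\bibitem[M]{M} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.
\bibitem[N]{N} J. Nilsson, $U(\h)$-free modules and coherent families, J. Pure Appl. Algebra 220 (2016), 1475--1488.
\bibitem[PS]{PS} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, Publ. Math. IH\'ES 42 (1973), 47--119.
\bibitem[St]{St} J. T. Stafford, Non-holonomic modules over Weyl algebras and enveloping algebras, Invent. Math. 79 (1985), 619--638.
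\bibitem[TZ]{TZ} H. Tan, K. Zhao, $\W_n^+$- and $\W_n$-module structures on $U(\h_n)$, arXiv:1401.1120.
\bibitem[XL]{XL} Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, arXiv:2001.04204.
\bibitem[ZL]{ZL} Y. Zhao, G. Liu, Whittaker category for the Lie algebra of polynomial vector fields, arXiv:2112.13524.
\end{thebibliography}

\end{document}
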